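\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sB}{\boldsymbol{s}(\mathbf{B})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\begin{center}
\Large{The Schott Type Test of Independence for Arbitrary Populations and Arbitrary Dimensions}
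\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
Bao, Hu, Pan and Zhou proved that the Schott type statistic of a block correlation matrix is asymptotically normal for a fixed number of independent Gaussian sub-vectors whose dimensions $p_i$ are proportional to the sample size $n$. We study this statistic with no restriction on the number or the dimensions of the blocks. Standardized by its permutation standard deviation $\hat\sigma$, it obeys a Berry--Esseen bound $C(\hat\sigma^{-1}+n^{-1/2})$ for every population, and neither term can be improved. Under a Lindeberg condition on the leverages, we give a necessary and sufficient condition for the original central limit theorem. For independent component models with tails $o(x^{-3})$, that theorem holds if and only if $\sum_i\min(p_i,n-1-p_i)\to\infty$. The tail condition is necessary in the original regime, without any assumption of regular variation. After an explicit leverage correction, a finite variance is enough. The proofs rest on normal approximation on products of symmetric groups.

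\section{Introduction}
Deciding whether several groups of variables are independent is one of the oldest problems of multivariate analysis \cite{Wilks,Anderson}. When the dimensions grow with the sample size, the null distributions of the classical statistics have to be found anew. The known answers restrict both the dimensions and the population. The purpose of this paper is to find out, for one natural statistic, which of these restrictions are needed.

Write $\llbracket m\rrbracket=\{1,\dots,m\}$. Let $\mathbf x=(\mathbf x_1',\dots,\mathbf x_k')'$, where $\mathbf x_i$ has dimension $p_i$, and put $p=\sum_ip_i$. From $n$ i.i.d.\ observations of $\mathbf x$ we wish to test
\[
\mathbf H_0:\ \mathbf x_1,\dots,\mathbf x_k\text{ are independent}\qquad\text{v.s.}\qquad \mathbf H_1:\ \text{not }\mathbf H_0 .
\]
Extending a statistic of Schott \cite{Schott}, Bao, Hu, Pan and Zhou \cite{BHPZ} introduced the block correlation matrix $\mathbf B$ and the statistic $\sB=\frac12\tr\mathbf B^2-\frac p2$. This is the sum, over all pairs of blocks, of the squared sample canonical correlations. Put
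\[
a_n=\sum_{i<j}\frac{p_ip_j}{n-1},\qquad b_n=\sum_{i\ne j}\frac{p_ip_j(n-1-p_i)(n-1-p_j)}{(n-1)^4}.
\]
Their main theorem states that, under $\mathbf H_0$,
\begin{equation}\label{clt}
\frac{\sB-a_n}{\sqrt{b_n}}\Longrightarrow N(0,1),
\end{equation}
provided that $\mathbf x$ is Gaussian, $k$ is fixed and $p_i/n\to y_i\in(0,1)$.

The strongest extension for blocks known to us is due to Bao, Hu, Xu and Zhang \cite{BHXZ}, who treat general linear spectral statistics. They assume that each $\mathbf x_i$ is an affine image of independent components, which have either all moments, or $4+\delta$ moments and continuous laws. Their central limit theorem (CLT) for $\sB$ lets $k$ grow, subject to
\begin{equation}\label{old}
p/n\to y\in(0,\infty),\qquad p_i/n\to y_i\in[0,1),\qquad p-\max_ip_i\ge cn .
\end{equation}
They remark that $cn$ can be lowered to any quantity much larger than $n^{5/6}$.

More is known when every $p_i$ equals $1$ and the coordinates are i.i.d.\ copies of a variable $\xi$ with a regularly varying tail of index $\alpha$. For $p\asymp n$, Li, Pan, Xie and Zhou \cite{LPXZ} showed that the universal CLT holds exactly when $x^3\P(|\xi|>x)\to0$. Chen, Pan and Wang \cite{CPW} obtained a CLT with an estimated variance for all $\alpha>0$, under growth conditions on $p$. For symmetric $\xi$, Heiny, Hu and Seo \cite{HHS} showed that any growth of $p$ is allowed when $\alpha>3$. For $\alpha<3$ they found a critical growth rate, at which the limit is not Gaussian.

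Our contributions are the following.
\begin{itemize}
\item A Berry--Esseen bound of optimal order for the studentized statistic, with no assumption on the population, on $k$ or on the $p_i$ (Theorem \ref{th1}).
\item A necessary and sufficient condition for (\ref{clt}) in all dimensions, for any population whose leverages satisfy a Lindeberg condition (Theorem \ref{th2}).
\item For independent components, the exact range of dimensions in place of (\ref{old}), and the exact tail condition in place of $4+\delta$ moments (Theorem \ref{th3}). The range includes blocks of dimension $n-2$.
\item A leverage-corrected statistic that has the limit in (\ref{clt}) throughout this range when the components have only a finite variance (Theorems \ref{th2} and \ref{th3}).
\end{itemize}

The argument of \cite{BHPZ} uses invariance under the orthogonal group. We use only invariance under permutations of the observations, which every population has. This splits the statistic into a diagonal and an off-diagonal part. The split parallels the one made in \cite{HHS} for scalar blocks. For $k=2$ the permutation variance goes back to Box and Watson \cite{BW} and Mardia \cite{Mardia}, and the role of nearly equal leverages is familiar from regression \cite{Calhoun,AY}. The bounds of \cite{ZBCL,BC} for doubly indexed permutation statistics are informative when the linear part dominates, whereas our main term is degenerate. We therefore adapt the spectral approach to fourth moment theorems of Ledoux \cite{Ledoux} and Azmoodeh, Campese and Poly \cite{ACP}. We combine it with the exchangeable pair argument of Shao and Zhang \cite{SZ}, much as D\"obler \cite{Dobler} did for functions of independent variables.

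Section 2 decomposes the block correlation matrix. Section 3 states the results, and Section 4 gives examples showing their sharpness. Section 5 presents the tools and derives the theorems from them. The tools are proved in the Appendix.

Throughout, $\mathbf H_0$ is in force, $n\ge8$, $N=n-1$, $k\ge2$ and $1\le p_i\le n-2$. The numbers $k$, $p_i$ and the law of $\mathbf x$ may depend on $n$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean or Frobenius inner product and norm, and $\|\cdot\|_\op$ for the operator norm. The Kolmogorov distance from the law of $Y$ to $N(0,1)$ is $d_K(Y)$. The relation $a\lesssim b$ means $a\le Cb$, where $C$ does not depend on $n$, $k$ or the $p_i$.

\section{Block correlation matrix and leverages}
Let $\mathbf X_i$ be the $p_i\times n$ matrix of the observations of $\mathbf x_i$, centred by their sample mean.

\begin{defn}[\cite{BHPZ}]
The block correlation matrix is
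\[
\mathbf B=\big((\mathbf X_i\mathbf X_i')^{-1/2}\mathbf X_i\mathbf X_j'(\mathbf X_j\mathbf X_j')^{-1/2}\big)_{i,j=1}^k .
\]
\end{defn}

For discrete populations some $\mathbf X_i\mathbf X_i'$ may be singular. We always condition on the event that none is. This keeps the blocks independent and the columns of each block exchangeable.

Let $H=I_n-\one\one'/n$ and $P_i=\mathbf X_i'(\mathbf X_i\mathbf X_i')^{-1}\mathbf X_i$. Then $P_i$ is a projection of rank $p_i$ with $P_i\one=0$. Its diagonal entries are the \emph{leverages}. Set
\[
d_{ia}=(P_i)_{aa}-\frac{p_i}n,\qquad R_i=P_i-\frac{p_i}NH,\qquad \nu_i=\|R_i\|^2=\frac{p_i(N-p_i)}N,\qquad q_i=\min(p_i,N-p_i).
\]
Thus $d_i=(d_{ia})_a$ is the diagonal of $R_i$. We have $q_i/2\le\nu_i\le q_i$ and $b_n=2N^{-2}\sum_{i<j}\nu_i\nu_j$.

Let $\cV_1=\one^\perp\subset\mathbb R^n$, and let $\cV_2$ be the space of symmetric $n\times n$ matrices with zero diagonal and zero row sums. Their dimensions are $D_1=n-1$ and $D_2=n(n-3)/2$. The symmetric group $S_n$ acts on them by permuting indices. They are the inequivalent, absolutely irreducible representations labelled $(n-1,1)$ and $(n-2,2)$. Hence, for $\pi$ uniform on $S_n$, $x,v\in\cV_r$ and $y,w\in\cV_s$, Schur's orthogonality relations give
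\begin{equation}\label{schur}
\E\,\pi v=0,\qquad \E\ip{x}{\pi v}\ip{y}{\pi w}=\mathbf 1\{r=s\}\frac{\ip xy\ip vw}{D_r}.
\end{equation}
Define
\[
f_i=\sqrt{\tfrac n{n-2}}\;d_i\in\cV_1,\qquad A_i=R_i-\tfrac n{n-2}H\diag(d_i)H\in\cV_2,\qquad u_i=\|f_i\|^2 .
\]
The matrix $H\diag(d_i)H$ has diagonal $\frac{n-2}nd_i$ and is orthogonal to $\cV_2$. Consequently
\begin{equation}\label{split}
\ip{R_i}{R_j}=\ip{f_i}{f_j}+\ip{A_i}{A_j},\qquad \|A_i\|^2=\nu_i-u_i .
\end{equation}

\section{Schott type statistic and main results}
Since $\sB=\sum_{i<j}\tr P_iP_j=a_n+\sum_{i<j}\ip{R_i}{R_j}$, identity (\ref{split}) gives
\[
\sB-a_n=W_1+W_2,\qquad W_1=\frac n{n-2}\sum_{i<j}\sum_{a=1}^nd_{ia}d_{ja},\qquad W_2=\sum_{i<j}\ip{A_i}{A_j}.
\]
We call $W_2=\sB-a_n-W_1$ the \emph{leverage-corrected statistic}.

Let $\cF$ be the $\sigma$-field generated by the $k$ unordered samples. Given $\cF$, the blocks are ordered by independent uniform permutations. By (\ref{schur}), $W_1$ and $W_2$ are conditionally centred and uncorrelated, with variances
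\[
\hat\sigma_1^2=\sum_{i<j}\frac{u_iu_j}{D_1},\qquad \hat\sigma_2^2=\sum_{i<j}\frac{(\nu_i-u_i)(\nu_j-u_j)}{D_2}.
\]
Put $\hat\sigma^2=\hat\sigma_1^2+\hat\sigma_2^2$. It is computed from the leverages alone.

\begin{thm}\label{th1}
There is an absolute constant $C$ such that, for every population and all $n,k,p_1,\dots,p_k$, almost surely on $\{\hat\sigma>0\}$,
\[
\sup_{t}\Big|\P\Big(\frac{\sB-a_n}{\hat\sigma}\le t\,\Big|\,\cF\Big)-\Phi(t)\Big|\le C\Big(\frac1{\hat\sigma}+\frac1{\sqrt n}\Big).
\]
In particular, $(\sB-a_n)/\hat\sigma\Rightarrow N(0,1)$ whenever $n\to\infty$ and $\hat\sigma\to\infty$ in probability.
\end{thm}

In the regime of \cite{BHPZ} the variance stays bounded, and some condition on the population is needed. We use the following one.

\medskip\noindent
\textbf{Condition (L).} Before conditioning, $\max_i\P(\mathbf X_i\mathbf X_i'\text{ is singular})\to0$. Moreover, for every $\eps>0$,
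\begin{equation}\label{L}
\max_{i}\frac1{q_i}\,\E\sum_{a=1}^n|d_{ia}|\,\mathbf 1\big\{|d_{ia}|>\eps\sqrt{q_i/n}\big\}\longrightarrow0 .
\end{equation}
If $\min_iq_i\ge cn$, then (\ref{L}) says only that $\max_i\E d_{i1}^2\to0$.

\begin{thm}\label{th2}
Assume (L), and let $q=\sum_iq_i=\sum_i\min(p_i,n-1-p_i)$. As $n\to\infty$:
\begin{enumerate}
\item[(i)] $W_2/\sqrt{b_n}\Rightarrow N(0,1)$ if and only if $q\to\infty$.
\item[(ii)] The CLT (\ref{clt}) holds if and only if $q\to\infty$ and $W_1/\sqrt{b_n}\to0$ in probability.
\item[(iii)] If $\liminf b_n>0$, then (\ref{clt}) holds if and only if $\hat\sigma^2/b_n\to1$ in probability.
\end{enumerate}
\end{thm}

For identically distributed blocks in the original regime, (\ref{L}) need not be assumed.

\begin{cor}\label{cor1}
Let $k$ be fixed and $p_i/n\to y\in(0,1)$. Let the $\mathbf x_i$ have a common law, under which $\mathbf X_i\mathbf X_i'$ is nonsingular with probability tending to one. Then (\ref{clt}) holds if and only if $n^{-1/2}\sum_ad_{1a}^2\to0$ in probability.
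\end{cor}

We now turn to the independent component model
\begin{equation}\label{IC}
\mathbf x_i=\boldsymbol\mu_i+T_i\boldsymbol\xi_i,\qquad i\in\llbracket k\rrbracket .
\end{equation}
Here $T_i$ is invertible, and the coordinates of $\boldsymbol\xi_i$ are independent, with laws in a class $\mathcal P$ that does not depend on $n$. The laws may be discrete or asymmetric. For a single law we write
\[
\bar F(x)=\P(|\xi|>x),\qquad \Psi(x)=\E\min(\xi^2,x^2).
\]

\begin{thm}\label{th3}
Consider the model (\ref{IC}). In (i) and (ii), the laws in $\mathcal P$ have mean $0$ and variance $1$. In (iii) and (iv), $\mathcal P$ consists of one nondegenerate law, no moment is assumed, and $\limsup_n\max_ip_i/n<1$.
\begin{enumerate}
\item[(i)] If $\xi^2$ is uniformly integrable over $\mathcal P$, then (L) holds for every choice of dimensions.
\item[(ii)] If $\sup_{\mathcal P}\P(|\xi|>x)=o(x^{-3})$, then $\hat\sigma^2/b_n\to1$ in probability, and (\ref{clt}) holds if and only if $q\to\infty$.
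\item[(iii)] If $\liminf b_n>0$, then (\ref{clt}) holds if and only if $x^3\bar F(x)\to0$ as $x\to\infty$.
\item[(iv)] Let $\bar F$ be regularly varying with index $-\alpha<0$, and define $x_n$ by $n\Psi(x_n)=x_n^2$. If $n\bar F(x_n)^2\sum_{i<j}p_ip_j\to\infty$, then $(\sB-a_n)/\hat\sigma\Rightarrow N(0,1)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (ii) contains the theorem of \cite{BHPZ} and the CLT for $\sB$ in \cite{BHXZ}. Both regimes have $\liminf b_n>0$, so (iii) shows that the tail condition is optimal there. The condition in (iv) holds whenever $\alpha<3$ and $\liminf b_n>0$. For scalar blocks and $\alpha\in(0,3)\setminus\{2\}$, it says exactly that $p$ grows faster than the critical rate of \cite{HHS}.
\end{rmk}

\begin{rmk}
Condition (L) is not necessary for (\ref{clt}). If $k=2$ and $\mathbf x_1$ is Gaussian, rotation invariance makes the law of $\sB$ independent of the law of $\mathbf x_2$. Outside (L) and Corollary \ref{cor1} we do not have a necessary and sufficient condition. Nor do we classify the non-Gaussian limits that can occur when $\hat\sigma$ stays bounded.
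\end{rmk}

\section{Examples}
Both terms in Theorem \ref{th1} are needed. Suppose that, in block $i$, the observations indexed by a set $I_i$ of size $p_i$ are the standard basis vectors of $\mathbb R^{p_i}$, and the others are $0$. Such samples have positive probability for suitable discrete populations. Then $P_i$ projects onto the span of the vectors $He_a$, $a\in I_i$. Given $\cF$, the sets $I_i$ are independent and uniform.

\begin{exa}
Let $k=2$ and $p_1=p_2=m$, with $\sqrt n\le m\le n/2$. Then $u_i\asymp m$ and $\hat\sigma\asymp m/\sqrt n$. The statistic is a function of $|I_1\cap I_2|$, an integer variable of variance at most $m^2/n$. By Chebyshev's inequality it has an atom of mass at least $c\sqrt n/m$. The Kolmogorov distance is therefore at least $c'/\hat\sigma$.
\end{exa}

\begin{exa}
Let every $p_i$ equal $1$. Then $\tr P_iP_j$ is $1$ if $I_i=I_j$ and $N^{-2}$ otherwise. So $\sB$ is an affine function of Pearson's statistic for $k$ balls in $n$ cells. As $k\to\infty$ with $n$ fixed, $\hat\sigma\to\infty$ and the studentized statistic tends to a standardized $\chi^2_{n-1}$ variable. The distance of this limit from $N(0,1)$ is of order $n^{-1/2}$.
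\end{exa}

\section{Permutation statistics and leverage estimates}
We state four tools and then deduce the theorems.

Fix arbitrary deterministic $v_{i,1}=f_i\in\cV_1$ and $v_{i,2}=A_i\in\cV_2$. Let $\pi_1,\dots,\pi_k$ be independent and uniform on $S_n$. For $r=1,2$ put
\[
T^r_{ij}=\ip{\pi_iv_{i,r}}{\pi_jv_{j,r}},\qquad W_r=\sum_{i<j}T^r_{ij},\qquad u_{i,r}=\|v_{i,r}\|^2,\qquad S_{i,r}=\sum_{j\ne i}u_{j,r}.
\]
Let $\sigma_r^2=\E W_r^2=\sum_{i<j}u_{i,r}u_{j,r}/D_r$ and $\sigma^2=\sigma_1^2+\sigma_2^2$. Define
\[
\theta_i=\sum_af_{ia}^4,\qquad \phi_i=\sum_{a,b}(A_i)_{ab}^4,\qquad \rho_i=\sum_a\Big(\sum_b(A_i)_{ab}^2\Big)^2,\qquad M=\max_i\|A_i\|_\op,
\]
\[
\cK=\sum_{i<j}\Big(\frac{\theta_i\theta_j}n+\frac{\phi_i\phi_j}{n^2}+\frac{\rho_i\rho_j}{n^3}\Big)+\sum_i\Big(\frac{\theta_iS_{i,1}^2}{D_1^2}+\frac{\rho_iS_{i,2}^2}{D_2^2}\Big)+\frac{M^4\sigma^2}{n^2}.
\]

\begin{prop}\label{prop1}
The following bounds hold with absolute constants.
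\begin{enumerate}
\item[(a)] If $\sigma>0$, then $d_K\big((W_1+W_2)/\sigma\big)\lesssim n^{-1/2}+\sqrt{\cK}/\sigma^2$. Also $\E W_r^4\lesssim\sigma^4+\cK$.
\item[(b)] For every real $t$, $|\E\,W_2e^{\mathrm itW_1}|\lesssim M^2/n+\sigma_2/\sqrt n$.
\end{enumerate}
\end{prop}

The next lemma shows that, for i.i.d.\ observations, the diagonal of a projection controls its off-diagonal entries.

\begin{lem}\label{lem1}
Let $z_1,\dots,z_n$ be i.i.d.\ random vectors with any law. Let $P$ be the orthogonal projection onto the row space of $(z_1,\dots,z_n)$. Then
\[
\E\sum_{b\ne1}P_{1b}^4\lesssim(\Var P_{11})^{1/3}+n^{-1/2}.
\]
\end{lem}

\begin{lem}\label{lem2}
Under the assumption of Theorem \ref{th3}(i), condition (L) holds. Under that of Theorem \ref{th3}(ii), $\max_i\E u_i/q_i=o(n^{-1/2})$.
\end{lem}

\begin{lem}\label{lem3}
In the setting of Theorem \ref{th3}(iii) and (iv), put $e_n=\sum_{i<j}p_ip_j$. There is $c\in(0,1)$ with the following property along any subsequence. Suppose that $x=x(n)$ and $g=n\bar F(x)$ satisfy
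\[
n\Psi(x)\le cx^2,\qquad g\ge n^{-O(1)},\qquad \frac{g^2e_n}{1+gp}\to\infty .
\]
Then $\hat\sigma_1^2\gtrsim g^2e_n/n$ with probability tending to one.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Condition on $\cF$ and apply Proposition \ref{prop1}(a). Since $|d_{ia}|\le1$ and $\|R_i\|_\op\le1$, we have $M\le3$, $\theta_i\le2u_{i,1}$ and $\phi_i\le\rho_i\le9u_{i,2}$. So the first sum and the last term of $\cK$ are $O(\sigma^2)$.

It remains to bound $\sum_iu_{i,r}S_{i,r}^2/D_r^2$. Put $S=\sum_iu_{i,r}$, and note that $2D_r\sigma_r^2=\sum_iu_{i,r}S_{i,r}$. If $S\le2n$, the sum is $O(\sigma_r^2)$. If $S>2n$, then $S_{i,r}\ge S/2$, because $u_{i,r}\le n$. Hence $\sigma_r^2\ge S^2/(4D_r)$, and the sum is at most $S^3/D_r^2\le8\sigma_r^4/n$. Thus $\cK\lesssim\sigma^2+\sigma^4/n$, which proves the theorem. \qed

\medskip
The same estimate, with every $A_i$ replaced by $0$, gives
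\begin{equation}\label{four}
\E(W_1^4\mid\cF)\lesssim\hat\sigma_1^4+\hat\sigma_1^2 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{th2}.}
All estimates below are uniform in $i$. Note that $n^2b_n\asymp\sum_{i<j}q_iq_j$, which tends to infinity exactly when $q$ does.

\emph{Step 1: truncation.} Fix a block and omit its index, except on $q_i$. Put $y=q_i/n$. Let $\tilde P$ be whichever of $P$ and $H-P$ has rank $q_i$. Then
\[
R=\pm(\tilde P-q_iH/N),\qquad \tilde P_{aa}=y\pm d_a,\qquad \sum_a|d_a|\le2q_i,\qquad (R^2)_{aa}\le2y+|d_a| .
\]
By (\ref{L}), $\E u_i=o(q_i)$. Therefore
\begin{equation}\label{s2}
\E|\hat\sigma_2^2/b_n-1|\to0 .
\end{equation}

Choose $\eps_n\to0$ so slowly that the left side of (\ref{L}), with $\eps=\eps_n$, is $o(\eps_n)$. Call an index $a$ \emph{bad} if $|d_a|>\eps_n\sqrt y$. Obtain $R^*$ from $R$ by replacing the diagonal, the bad rows and the bad columns by zeros. Put $A^*=\Pi R^*$, where $\Pi$ is the orthogonal projection onto $\cV_2$. Since $\Pi$ annihilates diagonal matrices and $\Pi R=A$,
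\begin{equation}\label{trunc}
\E\|A-A^*\|^2\le2\,\E\sum_{a\text{ bad}}(2y+|d_a|)\le\frac6{\eps_n}\E\sum_{a\text{ bad}}|d_a|=o(q_i).
\end{equation}

If $Z$ is symmetric with zero diagonal, row sums $z_a$ and total sum $z$, then
\[
(\Pi Z)_{ab}=Z_{ab}-\frac{z_a+z_b}{n-2}+\frac z{(n-1)(n-2)},\qquad a\ne b .
\]
This is the $\mathcal U$-centring of \cite{SR}. By Jensen's inequality and the bound $\sum_az_a^2\le n\|Z\|_\op^2$, it increases each of $\phi$, $\rho$ and $\|\cdot\|_\op$ by at most an absolute factor. In particular, $\|A^*\|_\op\lesssim1$.

Put $t=y+\eps_n\sqrt y$. Each row of $R^*$ has squared norm at most $2t$. Each entry is at most $2t$ in modulus, because $\tilde P_{ab}^2\le\tilde P_{aa}\tilde P_{bb}$. Also $\|R^*\|^2\le q_i$. Hence
\[
\frac{\sqrt n\,\rho(A^*)}{q_i^2}\lesssim\frac{\sqrt n\,t}{q_i}\le n^{-1/2}+\eps_n,\qquad \frac{n\,\phi(A^*)}{q_i^2}\lesssim y+\eps_n^2 .
\]
The second bound is useful for small $y$. For other $y$, apply Lemma \ref{lem1} to the unconditioned sample of $(1,\mathbf x_i')'$. On the nonsingular event, the projection in that lemma is $P+\one\one'/n$. By (L), the variance of its diagonal entries tends to $0$. It follows that $\E\phi(A^*)=o(n)$, that is, $n\E\phi(A^*)/q_i^2=o(1)/y^2$. Taking the better of the two bounds, we obtain
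\begin{equation}\label{small}
\rho(A^*)=o(q_i^2/\sqrt n)\ \text{ deterministically},\qquad \E\phi(A^*)=o(q_i^2/n).
\end{equation}

\emph{Step 2: sufficiency in (i) and (ii).} Let $q\to\infty$ and $W_2^*=\sum_{i<j}\ip{A_i^*}{A_j^*}$. The map $P_i\mapsto A_i^*$ commutes with permutations. So (\ref{schur}) and (\ref{trunc}) give $\E(W_2-W_2^*)^2=o(b_n)$. By (\ref{s2}), $\Var(W_2^*\mid\cF)/b_n\to1$ in probability.

Apply Proposition \ref{prop1}(a), given $\cF$, to the matrices $A_i^*$ and the vectors $f_i=0$. By (\ref{small}) and independence of the blocks,
\[
\E\cK\le o(n^{-4})\Big(\sum_{i<j}q_iq_j\Big)^2+O(b_n/n^2)=o(b_n^2).
\]
Thus $W_2/\sqrt{b_n}\Rightarrow N(0,1)$. If also $W_1/\sqrt{b_n}\to0$ in probability, (\ref{clt}) follows.

\emph{Step 3: necessity of $q\to\infty$.} Suppose that $q$ is bounded along a subsequence. Passing to a further one, we may assume that $k$, the $q_i$ and the signs $s_i=\pm1$ from Step 1 are constant. Write $\tilde P_i=V_iV_i'$, where $V_i$ has $q_i$ orthonormal columns, all orthogonal to $\one$. Then
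\[
\sB-a_n=\sum_{i<j}s_is_j\big(\|V_i'V_j\|^2-q_iq_j/N\big).
\]
By (\ref{L}), for each $\eps>0$ the rows of $V_i$ of norm greater than $\eps n^{-1/4}$ contribute $o_\P(1)$ to $\|V_i\|^2$.

We use the combinatorial CLT \cite{Motoo}. It states that $\sum_ac_{a\pi(a)}\Rightarrow N(0,s^2)$ if the array $(c_{ab})$ has zero row and column sums, $n^{-1}\sum c_{ab}^2\to s^2$, and $n^{-1}\sum c_{ab}^2\mathbf 1\{|c_{ab}|>\eps\}\to0$ for all $\eps>0$. Fix $j$ and matrices $C_i$, and condition on $\cF$ and on the earlier blocks. The variable $\sqrt n\sum_{i<j}\ip{C_i}{V_i'V_j}$ has this form. Here $c_{ab}$ is $\sqrt n$ times the inner product of row $a$ of $\sum_{i<j}V_iC_i$ with row $b$ of $V_j$. The Lindeberg condition holds in probability, because $|c_{ab}|>\eps$ forces one of these two rows to have norm greater than $\sqrt\eps n^{-1/4}$. The variance tends to $\sum_i\|C_i\|^2$, because $V_i'V_l=O_\P(n^{-1/2})$ for $i\ne l$ by (\ref{schur}).

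By induction on $j$, the entries of all the matrices $\sqrt nV_i'V_j$, $i<j$, converge jointly to independent standard normal variables. Therefore
\[
n(\sB-a_n)\Longrightarrow\sum_{i<j}s_is_j(\chi^2_{q_iq_j}-q_iq_j),
\]
with independent summands. This limit has a positive fourth cumulant, so (\ref{clt}) fails.

The same limit holds for $nW_2$. To see this, split $d_i=d_i^{\rm g}+d_i^{\rm b}$ into its good and bad coordinates, and centre both parts. Then $\|d_i^{\rm g}\|^2=o(n^{-1/2})$ and $\|d_i^{\rm b}\|_1=o_\P(1)$, and both parts have bounded $\ell^1$ norm. By (\ref{schur}), $\ip{d_i^{\rm g}}{d_j^{\rm g}}=o_\P(1/n)$. For the other products, use $\E|\ip v{\pi w}|\le\|v\|_1\|w\|_1/n$. Hence $nW_1\to0$ in probability, and (i) is proved.

\emph{Step 4: necessity of $W_1/\sqrt{b_n}\to0$.} Assume (\ref{clt}). Then $q\to\infty$, and $(W_1,W_2)/\sqrt{b_n}$ is tight. Let $(Y_1,Y_2)$ be a subsequential limit. Both $Y_2$ and $Y_1+Y_2$ are standard normal. Since $\hat\sigma_2^2\lesssim b_n$, the sequence $W_2/\sqrt{b_n}$ is uniformly integrable. Proposition \ref{prop1}(b) gives
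\[
\sup_t\big|\E\,W_2e^{\mathrm itW_1}\big|/\sqrt{b_n}\lesssim(n^2b_n)^{-1/2}+n^{-1/2}\to0 .
\]
So $\E Y_2e^{\mathrm itY_1}=0$ for all $t$, which means $\E(Y_2\mid Y_1)=0$. Then $1=\E(Y_1+Y_2)^2=\E Y_1^2+1$, and $Y_1=0$. This proves (ii).

\emph{Step 5: proof of (iii).} Here $q\to\infty$. By (\ref{s2}), $\hat\sigma^2/b_n\to1$ is equivalent to $\hat\sigma_1^2/b_n\to0$, both in probability. The latter implies $W_1/\sqrt{b_n}\to0$, by Chebyshev's inequality. Conversely, on the event $\{\hat\sigma_1^2\ge\eps b_n\}$, the quantity $\hat\sigma_1$ is bounded below. There (\ref{four}) and the Paley--Zygmund inequality give $\P(|W_1|\ge\hat\sigma_1/2\mid\cF)\ge c(\eps)>0$. Now apply (ii). \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor1}.}
Here $b_n\asymp1$ and $u_i\le n$. So (L) holds as soon as $u_1/n\to0$ in probability. If $u_1=o_\P(\sqrt n)$, then $\hat\sigma_1\to0$ in probability, and Theorem \ref{th2} gives (\ref{clt}).

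Conversely, assume (\ref{clt}). By Theorem \ref{th1}, $\hat\sigma$ is tight, so $u_1u_2=O_\P(n)$. As $u_1$ and $u_2$ are i.i.d., $u_1=O_\P(\sqrt n)$, and (L) holds. Theorem \ref{th2}(iii) and (\ref{s2}) now give $u_1u_2=o_\P(n)$. Hence $u_1=o_\P(\sqrt n)$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{th3}.}
Part (i) is contained in Lemma \ref{lem2}. In (ii), $\xi^2$ is uniformly integrable, and Lemma \ref{lem2} gives
\[
\E\hat\sigma_1^2/b_n\lesssim n\max_i(\E u_i/q_i)^2\to0 .
\]
So (ii) follows from (\ref{s2}) and Theorem \ref{th2}. After standardizing $\xi$, we also obtain the sufficiency in (iii).

For the necessity in (iii), suppose that $\limsup x^3\bar F(x)>0$, and put $\Lambda(x)=x^3\bar F(x)/\Psi(x)^{3/2}$. If $\E\xi^2<\infty$, then $\limsup\Lambda>0$. If $\E\xi^2=\infty$, we claim that $\limsup\Lambda=\infty$. Indeed, $\Psi'=2x\bar F$ almost everywhere, so a bound $\Lambda\le C$ would give $-(\Psi^{-1/2})'\le C/x^2$. Integrating over $(x,\infty)$ would yield $\Psi(x)\ge x^2/C^2$, whereas $\Psi(x)=o(x^2)$.

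Let $x\to\infty$ along a sequence realizing the upper limit, and put $n=\lfloor cx^2/\Psi(x)\rfloor$, with $c$ as in Lemma \ref{lem3}. Then $n\to\infty$ and $\sqrt n\,g\asymp\Lambda(x)$. We have $e_n\gtrsim n^2b_n\gtrsim n^2$ and $e_n\ge p(p-n)/2$, hence $e_n\gtrsim np$. Thus $g^2e_n/(1+gp)\gtrsim\min(g^2n^2,gn)\to\infty$. By Lemma \ref{lem3}, $\hat\sigma_1^2\gtrsim\Lambda(x)^2b_n$ with probability tending to one. If $\E\xi^2<\infty$, then (\ref{clt}) fails by part (i), (\ref{s2}) and Theorem \ref{th2}(iii). Otherwise $\hat\sigma^2/b_n\to\infty$ in probability. Theorem \ref{th1} then shows that the left side of (\ref{clt}) is not tight.

For (iv), Karamata's theorem shows that $\Psi(x)/x^2$ is regularly varying with index $-\min(\alpha,2)$. Take $x=C_0x_n$ with $C_0$ large. Then $n\Psi(x)\le cx^2$ and $g\asymp n\bar F(x_n)\ge n^{-O(1)}$. By hypothesis, $g^2e_n/n\to\infty$. If $p\le2n$, then $1+gp\le3n$. If $p>2n$, then $p\le2\sqrt{e_n}$. In both cases Lemma \ref{lem3} applies. So $\hat\sigma\to\infty$ in probability, and Theorem \ref{th1} finishes the proof. \qed

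\section*{Appendix}
We prove Proposition \ref{prop1} and Lemmas \ref{lem1}--\ref{lem3}.

\medskip\noindent\textbf{Proof of Proposition \ref{prop1}(a).}

\emph{Step 1: random transpositions.} Let $\tau$ range over the elements of $S_n^k$ that are a transposition in one coordinate and the identity in the others. For functions on $S_n^k$ put
\[
\nabla_\tau X(\pi)=X(\tau\pi)-X(\pi),\qquad L=\sum_\tau\nabla_\tau,\qquad \Gamma(X,Y)=\frac12\sum_\tau\nabla_\tau X\,\nabla_\tau Y,
\]
and $\Gamma(X)=\Gamma(X,X)$. The operator $L$ is self-adjoint, its kernel consists of the constants, and it commutes with every $\nabla_\tau$. Moreover,
\[
\E\Gamma(X,Y)=-\E XLY,\qquad 2\Gamma(X,Y)=L(XY)-XLY-YLX .
\]
The zero sum conditions show that $\sum_{a<b}(I-(ab))$ acts as $n$ on $\cV_1$ and as $2(n-1)$ on $\cV_2$. Hence $-LW_r=\lambda_rW_r$, with $\lambda_1=2n$ and $\lambda_2=4n-4$.

Say that a function has \emph{degree} at most $m$ if it is a linear combination of products of at most $m$ indicators $\mathbf 1\{\pi_i(a)=b\}$. Then $W_r$ and $\nabla_\tau W_r$ have degree at most $2r$. We claim that
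\begin{equation}\label{spec}
0\le-L\le mn\quad\text{on functions of degree at most }m .
\end{equation}
Consider the invariant space of functions of $m$ given values of one permutation. Moving one of these values to the unoccupied sites contributes $n-m+1$ times an orthogonal projection to $-L$. Each exchange of two of the values contributes at most $2$. The total is at most $m(n-m+1)+m(m-1)=mn$. Contributions from different coordinates add, and the resulting invariant spaces span all functions of degree at most $m$. This proves (\ref{spec}).

\emph{Step 2: reduction to fourth moments.} Put
\[
J=\frac1n\sum_{r}\sum_\tau\E(\nabla_\tau W_r)^4,\qquad \kappa_*=\max_{r,s}|\kappa_4(W_r,W_r,W_s,W_s)|,\qquad \mathcal E=\kappa_*+J+\frac{\sigma^4}n,
\]
where $\kappa_4$ is the joint cumulant. We show that $d_K((W_1+W_2)/\sigma)\lesssim\sqrt{\mathcal E}/\sigma^2$. By scaling, assume $\sigma=1$. Put $W=W_1+W_2$ and $F=W_1/\lambda_1+W_2/\lambda_2$.

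Let $g$ be the bounded solution of $g'(w)-wg(w)=\mathbf 1\{w\le z\}-\Phi(z)$. Then $|g'|\le1$, and $wg(w)$ is increasing and bounded by $1$ in modulus \cite[Lemma 2.3]{CGS}. Since $\E Wg(W)=\E\Gamma(F,g(W))$,
\[
\P(W\le z)-\Phi(z)=\E g'(W)\big(1-\Gamma(F,W)\big)-\frac12\sum_\tau\E\,\nabla_\tau F\int_0^{\nabla_\tau W}\big(g'(W+t)-g'(W)\big)\,dt .
\]
Up to a constant, $g'$ is the difference of two nondecreasing functions $\psi$ with $|\psi|\le1$. For each of them,
\[
0\le\int_0^{\nabla_\tau W}\big(\psi(W+t)-\psi(W)\big)\,dt\le\nabla_\tau W\,\nabla_\tau\psi(W).
\]
The function $\vartheta_\tau=|\nabla_\tau F|\nabla_\tau W$ is odd under $\pi\mapsto\tau\pi$, so $\E\vartheta_\tau\nabla_\tau\psi(W)=-2\E\vartheta_\tau\psi(W)$. As $\E\Gamma(F,W)=1$, we obtain, following \cite{SZ},
\begin{equation}\label{stein}
d_K(W)\le\sqrt{\Var\Gamma(F,W)}+2\,\E\Big|\sum_\tau\vartheta_\tau\Big| .
\end{equation}

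Consider the second term. If $\tau\ne\tau'$ commute, using oddness twice gives $\E\vartheta_\tau\vartheta_{\tau'}=\frac14\E\nabla_{\tau'}\vartheta_\tau\nabla_\tau\vartheta_{\tau'}$. For each $\tau$ there are at most $2n$ other cases of $\tau'$. Hence
\[
\E\Big(\sum_\tau\vartheta_\tau\Big)^2\le2n\sum_\tau\E\vartheta_\tau^2+\frac12\sum_\tau\E\Gamma(\vartheta_\tau).
\]
The first sum on the right, with its factor $2n$, is $O(J)$. For the second, fix $\tau$ and put $G_r=\nabla_\tau W_r$. The mean value inequality gives $\E\Gamma(\vartheta_\tau)\lesssim n^{-2}\sum_{r,s}\E G_r^2\Gamma(G_s)$. Now $2\Gamma(G_s)=(L+2\lambda_s)G_s^2$, so (\ref{spec}) gives $\E\Gamma(G_s)^2\lesssim n^2\E G_s^4$. Thus $\E\Gamma(\vartheta_\tau)\lesssim n^{-1}\sum_r\E G_r^4$, and $\E(\sum_\tau\vartheta_\tau)^2\lesssim J$.

For the first term of (\ref{stein}), it suffices to prove that
\begin{equation}\label{gam}
\Var\Gamma(W_r,W_s)\lesssim n^2\mathcal E .
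\end{equation}
Put $X=W_r$, $Y=W_s$ and $\lambda=\lambda_r+\lambda_s$. Then $2\Gamma(X,Y)=(L+\lambda)(XY)$. By (\ref{spec}), $XY$ involves only eigenvalues $\beta\le\lambda+8$ of $-L$. For these, $(\lambda-\beta)^2\le\lambda(\lambda-\beta)+8(\lambda+8)$. Summing over the eigenspaces with $\beta>0$ gives
\begin{equation}\label{led}
4\Var\Gamma(X,Y)\le2\lambda\Cov\big(XY,\Gamma(X,Y)\big)+Cn\,\E X^2Y^2 .
\end{equation}
The last term is $O(n^2\mathcal E)$. Next expand $\lambda_r\E X^2Y^2=\E\Gamma(X,XY^2)$, using the symmetry $\pi\mapsto\tau\pi$ in each summand, and subtract the means. The result is
\begin{equation}\label{iden}
\Cov\big(Y^2,\Gamma(X)\big)+2\Cov\big(XY,\Gamma(X,Y)\big)=\lambda_r\kappa_4(X,X,Y,Y)+\frac14\sum_\tau\E(\nabla_\tau X)^2(\nabla_\tau Y)^2 .
\end{equation}
The right side is $O(n\mathcal E)$. For $r=s$, (\ref{led}) and (\ref{iden}) prove (\ref{gam}).

Let $r=1$ and $s=2$. By (\ref{spec}), $\Gamma(X)$ involves only eigenvalues $\beta\le4n$. On such an eigenspace, the component of $Y^2$ equals $2/(2\lambda_2-\beta)$ times that of $\Gamma(Y)$, and this factor is at most $1/n$. Therefore
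\[
|\Cov(Y^2,\Gamma(X))|\le n^{-1}\sqrt{\Var\Gamma(X)\Var\Gamma(Y)}\lesssim n\mathcal E .
\]
Now (\ref{led}) and (\ref{iden}) prove (\ref{gam}) in this case too. Both assertions of (a) will follow once we show, for general $\sigma$, that $\kappa_*+J\lesssim\cK+\sigma^4/n$.

\emph{Step 3: one pair of blocks.} Let $S$ be a tensor of order at most $8$, and let $\varpi$ be a partition of its index slots into $|\varpi|$ classes. Write $S(\varpi)$ for the sum of the entries whose multi-index is constant on each class. Group the multi-indices by their exact pattern $\omega$ of coincidences, and apply M\"obius inversion. This gives
\begin{gather*}
\E\ip S{\pi\tilde S}=\sum_{\varpi,\varpi'}{\rm Wg}(\varpi,\varpi')S(\varpi)\tilde S(\varpi'),\\
{\rm Wg}(\varpi,\varpi')=\sum_{\omega\le\varpi\wedge\varpi'}\frac{\mu(\omega,\varpi)\mu(\omega,\varpi')}{n(n-1)\cdots(n-|\omega|+1)},
\end{gather*}
where $\mu$ is the M\"obius function and $\le$ means ``finer than''. In particular,
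\[
|{\rm Wg}(\varpi,\varpi')|\lesssim n^{-|\varpi\wedge\varpi'|},\qquad {\rm Wg}(\varpi,\varpi)=n^{-|\varpi|}(1+O(1/n)).
\]

We apply this to tensor products of copies of $f\in\cV_1$ and $A\in\cV_2$. Then $S(\varpi)=0$ if some class is a singleton, or contains both slots of one factor $A$. Put $r_a=\sum_bA_{ab}^2$. Note that $\|f\|^4\le n\theta$, $\|A\|^4\le n\rho$ and $|(A^2)_{ab}|\le(r_a+r_b)/2$. The surviving partitions are as follows.
\begin{itemize}
\item For $f^{\otimes4}$, three partitions have two classes and value $\|f\|^4\le n\theta$. The partition with one class has value $\theta$.
\item For $A^{\otimes4}$ with four classes, twelve partitions have value $\|A\|^4\le n\rho$, and the others have value $\tr A^4\le\min(M^2\|A\|^2,n\rho)$. With three classes the value is $\rho$ or $\sum_{a,b}A_{ab}^2(A^2)_{ab}$, at most $\rho$ in modulus. With two classes it is $\phi\le\rho$.
\item For $f^{\otimes2}\otimes A^{\otimes2}$ with three classes, two partitions have value $\|f\|^2\|A\|^2\le n\sqrt{\theta\rho}$, and the others have value $\|Af\|^2\le\min(M^2\|f\|^2,n\sqrt{\theta\rho})$. With two classes the value is at most $\sum_af_a^2r_a\le\sqrt{\theta\rho}$ in modulus.
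\end{itemize}
Put $\sigma_{ij,r}^2=u_{i,r}u_{j,r}/D_r$, $\sigma_{ij}^2=\sigma_{ij,1}^2+\sigma_{ij,2}^2$ and
\[
K_{ij}=\frac{\theta_i\theta_j}n+\frac{\phi_i\phi_j}{n^2}+\frac{\rho_i\rho_j}{n^3}+\frac{M^4\sigma_{ij}^2}{n^2}.
\]
Then $\sum_{i<j}K_{ij}\le\cK$ and $\sigma_{ij}^4\lesssim nK_{ij}$.

In each of the three cases, consider the terms with $\varpi=\varpi'$ of the first listed type. Up to a factor $1+O(1/n)$, they give the products of variances that are subtracted in the cumulant. The other terms with $\varpi=\varpi'$ and the maximal number of classes are $O(M^4\sigma_{ij}^2/n^2)$. For the remaining terms, note that $|\varpi\wedge\varpi'|\ge\max(|\varpi|,|\varpi'|)$, with strict inequality when $\varpi\ne\varpi'$ have the same number of classes. In the three cases these terms are, respectively,
\[
O\Big(\frac{\theta_i\theta_j}n\Big),\qquad O\Big(\frac{\phi_i\phi_j}{n^2}+\frac{\rho_i\rho_j}{n^3}\Big),\qquad O\Big(\frac{\sqrt{\theta_i\theta_j\rho_i\rho_j}}{n^2}\Big).
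\]
All are $O(K_{ij})$. Therefore
\begin{equation}\label{pair4}
|\kappa_4(T^r_{ij},T^r_{ij},T^s_{ij},T^s_{ij})|\lesssim K_{ij}.
\end{equation}

We also need
\begin{equation}\label{pair3}
|\E\,T^r_{ij}(T^s_{ij})^2|\lesssim\sigma_{ij,r}\sqrt{D_rK_{ij}/n}.
\end{equation}
For $r=2$ this follows from Cauchy--Schwarz, since $\E(T^s_{ij})^4\lesssim nK_{ij}$. For $r=s=1$, only the partition with one class survives, and its value is at most $\|f\|\sqrt\theta$ in modulus. For $r=1$ and $s=2$, only partitions with two classes survive, and their value $\sum_af_ar_a$ is at most $\|f\|\sqrt\rho$ in modulus. In both cases (\ref{pair3}) follows.

\emph{Step 4: the cumulants.} Expand $\kappa_4(W_r,W_r,W_s,W_s)$ by multilinearity. Each term corresponds to a multigraph with four edges on $\llbracket k\rrbracket$. By (\ref{schur}), the term vanishes if a vertex has degree one, or if a vertex of degree two meets edges with different superscripts. It also vanishes for two distinct double edges, because $\pi_i^{-1}\pi_j$ and $\pi_l^{-1}\pi_m$ are independent when $\{i,j\}\ne\{l,m\}$. Three types remain.

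Quadruple edges contribute $O(\cK)$, by (\ref{pair4}). A four-cycle with superscript $r$ gives $u_{i,r}u_{j,r}u_{l,r}u_{m,r}/D_r^3$, and these terms sum to $O(\sigma_r^4/D_r)$. Finally, consider a triangle on $i,j,l$ in which the edge $ij$ is doubled and the single edges have superscript $r$. It gives $(u_{l,r}/D_r)\E T_{ij}^r(T_{ij}^s)^2$. We have
\[
\sum_{i<j}u_{i,r}u_{j,r}\Big(\sum_{l\ne i,j}u_{l,r}\Big)^2\le\frac12\Big(\sum_iu_{i,r}S_{i,r}\Big)^2=2D_r^2\sigma_r^4 .
\]
By (\ref{pair3}) and Cauchy--Schwarz, the triangles therefore contribute $O(\sigma^2\sqrt{\cK/n})$. Altogether, $\kappa_*\lesssim\cK+\sigma^4/n$.

\emph{Step 5: the increments.} Let $\tau=(ab)$ act in coordinate $i$. As we shall sum over $a<b$, we may condition on $\pi_i$ and take it to be the identity. Then $\nabla_\tau W_r=\sum_{j\ne i}\nabla_\tau T_{ij}^r$ is a sum of independent centred terms. By (\ref{schur}),
\begin{equation}\label{inc}
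\E(\nabla_\tau W_r)^4\le\sum_{j\ne i}\E(\nabla_\tau T^r_{ij})^4+3\|\tau v_{i,r}-v_{i,r}\|^4\,S_{i,r}^2/D_r^2 .
\end{equation}
The sum of $\|\tau v_{i,r}-v_{i,r}\|^4$ over $a<b$ is $O(n\theta_i)$ for $r=1$ and $O(n\rho_i)$ for $r=2$.

For $r=1$ we have $\nabla_\tau T^1_{ij}=-(f_{ia}-f_{ib})((\pi_jf_j)_a-(\pi_jf_j)_b)$. Its fourth moments sum to $O(\theta_i\theta_j)$. For $r=2$ we have $\nabla_\tau T^2_{ij}=-2\ip xy$, where
\[
x_c=(A_i)_{ac}-(A_i)_{bc},\qquad y_c=(\pi_jA_j)_{ac}-(\pi_jA_j)_{bc},\qquad c\ne a,b .
\]
Both vectors have zero sum. Given $\pi_j^{-1}(a)$ and $\pi_j^{-1}(b)$, the coordinates of $y$ are uniformly permuted. The first case of Step 3, on $n-2$ points, gives
\[
\E\ip xy^4\lesssim\frac{\|x\|^4\E\|y\|^4}{n^2}+\frac{\|x\|_4^4\E\|y\|_4^4}n\lesssim\frac{\|x\|^4\rho_j}{n^3}+\frac{\|x\|_4^4\phi_j}{n^2}.
\]
The sum over $a<b$ is $O(\rho_i\rho_j/n^2+\phi_i\phi_j/n)$. Inserting these bounds in (\ref{inc}) gives $J\lesssim\cK$. \qed

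\medskip\noindent\textbf{Proof of Proposition \ref{prop1}(b).}
Split $\llbracket n\rrbracket$ into sets $I_1$ and $I_2$ of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Let $B_i$ be the $I_1\times I_2$ submatrix of $\pi_iA_i$, and put $Z=\sum_{i<j}\ip{B_i}{B_j}$. The variable $W_1$ is unchanged when all blocks are relabelled by the same permutation. Hence
\[
\E W_2e^{\mathrm itW_1}=\frac{n(n-1)}{n_1n_2}\,\E Ze^{\mathrm itW_1}.
\]
Let $B_i^\circ=H_1B_iH_2$, where $H_1$ and $H_2$ are the centring matrices on $I_1$ and $I_2$. Put $Z^\circ=\sum_{i<j}\ip{B_i^\circ}{B_j^\circ}$. Then $Z-Z^\circ=\sum_{i<j}\ip{\pi_iA_i}{\mathsf Q\,\pi_jA_j}$ for a fixed orthogonal projection $\mathsf Q$ of rank at most $n$. Applying (\ref{schur}) twice gives
\[
\E(Z-Z^\circ)^2\le n\sum_{i<j}\frac{u_{i,2}u_{j,2}}{D_2^2}\lesssim\frac{\sigma_2^2}n .
\]

To treat $Z^\circ$, apply to each block further independent uniform permutations of $I_1$ and of $I_2$, with matrices $\Lambda_{i,1}$ and $\Lambda_{i,2}$. This does not change the joint law. Condition on $\pi$. Then $e^{\mathrm itW_1}=g_1g_2$, where $|g_l|=1$ and $g_l$ depends only on $(\Lambda_{i,l})_i$. Put $\hat g_{ij,l}=\E(g_lH_l\Lambda_{i,l}'\Lambda_{j,l}\mid\pi)$. With $B_i^\circ$ now denoting the matrix before the further permutations, we get
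\[
\E(Z^\circ g_1g_2\mid\pi)=\sum_{i<j}\tr\big((B_i^\circ)'\,\hat g_{ij,1}B_j^\circ\,\hat g_{ij,2}'\big).
\]
In an orthonormal basis of $\one^\perp$, the entries of all the matrices $H_l\Lambda_{i,l}'\Lambda_{j,l}$, $i<j$, are orthogonal random variables with second moment $1/(n_l-1)$. Bessel's inequality gives $\sum_{i<j}\|\hat g_{ij,l}\|^2\le1/(n_l-1)$. Since $\|B_i^\circ\|_\op\le M$, the last display is $O(M^2/n)$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem1}.}
Extend the sample to size $n+m$, where $1\le m\le n$, and put $\eps=m/n$. Let $G$ be the projection for the extended sample. Choose a uniform $m$-subset $S$ of $\{2,\dots,n+m\}$, independently of the sample. We may take $P$ to be the projection for the observations indexed by $I=\llbracket n+m\rrbracket\setminus S$.

The compression $C=G_{II}$ satisfies $0\le C\le I_n$, and its range lies in that of $P$. Hence $C\le2C-C^2\le P$. With $\Delta=P_{11}-G_{11}$, this gives
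\[
\Delta\ge(C-C^2)_{11}=\sum_{b\in S}G_{1b}^2,\qquad \sum_{b\in I}(P-C)_{1b}^2\le\Delta .
\]
By exchangeability, $\E P_{11}=\E\tr P/n$ and $\E G_{11}=\E\tr G/(n+m)$. Since $\tr G\ge\tr P$, it follows that $\E\Delta\le\eps$.

Let $\mathbf z$ be the extended sample, $\mu=\E(\Delta\mid\mathbf z)$ and $Y=\sum_{b\ne1}G_{1b}^4\le1$. Each $b\ne1$ lies in $S$ with probability at least $\eps/2$, so
\[
\eps Y/2\le\E(\Delta^2\mid\mathbf z)=\Var(P_{11}\mid\mathbf z)+\mu^2 .
\]
We use this on $\{\mu\le\sqrt\eps\}$, where $\mu^2\le\sqrt\eps\,\mu$. The complement has probability at most $\sqrt\eps$. With $v=\Var P_{11}$ we obtain $\E Y\le2v/\eps+3\sqrt\eps$. Therefore
\[
\E\sum_{b\ne1}P_{1b}^4\le8\E Y+8\E\Delta\lesssim v/\eps+\sqrt\eps .
\]
Take $m=\max(1,\lceil nv^{2/3}\rceil)$. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem2}.}
Fix a block, of dimension $p_i$. Its projection does not depend on $\boldsymbol\mu_i$ or $T_i$. We expose the rows of the unconditioned data matrix of $\boldsymbol\xi_i$ one at a time, as in Girko's method of perpendiculars. Start from $Q_N=H$. Given a projection $Q=Q_m$ of rank $m$ and the next row $\xi\in\mathbb R^n$, put
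\[
Z=\xi'Q\xi,\qquad w=Q\xi/\sqrt Z,\qquad Q_{m-1}=Q-ww' .
\]
If $Z=0$, choose $w$ uniformly among the unit vectors in the range of $Q$. The law of this process is invariant under permutations of coordinates, so $\E(Q_m)_{aa}=m/n$. The block is nonsingular exactly when $Z$ never vanishes, and then $P_i=H-Q_{N-p_i}$. All estimates below are uniform in the dimensions and over $\mathcal P$.

\emph{Step 1: a first bound.} For each $\eps>0$ there are $K$ and $m_0$ such that
\begin{equation}\label{drift}
\E\big(\min(mw_a^2,KQ_{aa})\mid Q\big)\ge(1-\eps)Q_{aa},\qquad m\ge m_0 .
\end{equation}
Indeed, $w_a^2=Q_{aa}\ip v\xi^2/Z$ for a unit vector $v$ in the range of $Q$. Split each entry of $\xi$ into a bounded centred part and a centred part of small variance. The bounded part gives a bounded fourth moment for $\ip v\xi$ and a variance $O(m)$ for $Z$. The other part contributes little to $\E\ip v\xi^2$ and to $\E Z/m$. So $\ip v\xi^2$, which has mean $1$, is uniformly integrable, and $Z/m\to1$ in probability as $m\to\infty$. Both statements are uniform in $Q$ and $v$, and (\ref{drift}) follows.

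Fix an integer $r\ge2$. Apply $(1-t)^r\le1-rt+r^2t^2$ to $t=\min(w_a^2/Q_{aa},K/m)$. For $m$ larger than a constant, (\ref{drift}) gives
\[
\E\big((Q_{m-1})_{aa}^r\mid Q\big)\le Q_{aa}^r\big(1-r(1-2\eps)/m\big).
\]
Iterate this, and use that $(Q_m)_{aa}$ is nondecreasing in $m$. For every $r$ and $\eps$ we obtain a constant $m_1$ such that
\begin{equation}\label{apri}
\E(Q_m)_{aa}^r\le\Big(\frac{\max(m,m_1)+1}n\Big)^{r(1-\eps)}\qquad\text{for all }m .
\end{equation}
Take $r=80$ and $\eps=1/20$. With $\zeta=\max_a(Q_m)_{aa}$, Markov's inequality gives
\begin{equation}\label{good}
\P(\zeta>n^{1/10}m/n)\lesssim n^{-3}.
\end{equation}

\emph{Step 2: nonsingularity.} By uniform integrability, the atoms of the laws in $\mathcal P$ have mass at most some $\varrho<1$. On the kernel of $Q$, some $m$ coordinates are determined by the others. Hence
\begin{equation}\label{odl}
\P(Z=0\mid Q)\le\varrho^m,
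\end{equation}
which is Odlyzko's argument \cite{Odlyzko}. For bounded $m$, take a unit vector $v$ in the range of $Q$. Then $\max_av_a^2\le\zeta$, which tends to $0$ in probability by (\ref{good}). The Lindeberg CLT gives $\P(Z=0)\le\P(\ip v\xi=0)\to0$. Together with (\ref{odl}), this shows that the block is singular with probability $o(1)$. Conditioning on nonsingularity thus increases expectations of nonnegative variables by a factor of at most $1+o(1)$. We may therefore work with $d_a=m/n-(Q_m)_{aa}$, where $m=N-p_i$.

\emph{Step 3: proof of (\ref{L}).} It suffices to consider subsequences along which $m/n$ converges. The quantity in (\ref{L}) is at most $\eps^{-1}(n/q_i)^{3/2}\E d_1^2$. If $m/n\to0$, then (\ref{apri}) gives $\E d_1^2\lesssim(m/n)^{7/4}$, which is enough. If $m/n\to y\in(0,1)$, then (\ref{apri}) with $r=2$ and arbitrary $\eps$ gives $\limsup\E(Q_m)_{11}^2\le y^2$. Hence $\E d_1^2\to0$.

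Finally, let $p_i/n\to0$. At the step that starts from rank $l$, we have $\E\,lw_1^2=l/n$ by symmetry. So (\ref{drift}) gives $\E(lw_1^2-K)_+\le\eps$. Thus the variables $nw_1^2$ from all $p_i$ steps are uniformly integrable. So is their average, which equals $1+nd_1/p_i$. The threshold for $n|d_1|/p_i$ in (\ref{L}) is $\eps\sqrt{n/p_i}\to\infty$, and (\ref{L}) follows.

\emph{Step 4: tails $o(x^{-3})$.} Put $D=\diag(Q_{aa}-m/n)$ and $U=U_m=\tr D^2$. Then $\|D\|_\op\le\zeta$, $U\le m$ and
\[
U_{m-1}=U-2w'Dw+\sum_aw_a^4-1/n,\qquad |U_{m-1}-U|\le3 .
\]
The row $\xi$ has an entry larger than $\sqrt n$ in modulus with probability $o(n^{-1/2})$. Conditionally on the complement, its entries are still i.i.d. Since $Q\one=0$, we may standardize them without changing $w$. Their fourth moment is then $\kappa=o(\sqrt n)$.

For now we work under this law, given a projection $Q$ with $\zeta\le n^{1/10}m/n$. Put
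\[
\gamma=\frac{3+\kappa\zeta}m\le\frac3m+n^{-2/5},\qquad V=\sum_aQ_{aa}^2=U+\frac{m^2}n\le\zeta m,\qquad Y=\xi'QDQ\xi .
\]
Then $\E Z=m$ and $\E Y=U$. For symmetric $S$ we have $\Var(\xi'S\xi)\le2\tr S^2+\kappa\sum_aS_{aa}^2$. By Cauchy--Schwarz, $\tr(QD)^2\le\zeta U$ and $\sum_a(QDQ)_{aa}^2\le\zeta^2U$. Consequently
\[
\eta:=\frac{\Var Z}{m^2}\le\frac{2m+\kappa V}{m^2}\le\gamma,\qquad \zeta\eta\le\frac{\gamma U}m+o(n^{-1/2}),\qquad \Var Y\le\zeta m\gamma U .
\]
Also $\P(Z<m/2)\le4\eta$, $\sum_aw_a^4\le\zeta$ and $\E(Q\xi)_a^4\le(3+\kappa\zeta)Q_{aa}^2$. Separating the event $\{Z<m/2\}$, we get
\[
\E\sum_aw_a^4\le\frac{4(3+\kappa\zeta)V}{m^2}+4\zeta\eta\le\frac{8\gamma U}m+o(n^{-1/2}).
\]
Next, $w'Dw-Y/m=w'Dw\,(m-Z)/m$. Separating the same event gives
\begin{align*}
\Big|\E\,w'Dw-\frac Um\Big|&\le4\zeta\eta+\frac2{m^2}\E|Y||Z-m|\le4\zeta\eta+2\sqrt\gamma\,\frac Um+2\gamma\sqrt{\frac{\zeta U}m}\\
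&\le\Big(4\gamma+2\sqrt\gamma+\frac1{20}\Big)\frac Um+20\gamma^2\zeta+o(n^{-1/2}).
\end{align*}
Here $\gamma^2\zeta=O(n^{-4/5})$. For $n$ large and $m$ at least a constant $m_2$, $\gamma$ is small. The conditional mean of $U_{m-1}$ is then at most $(1-\frac7{4m})U+o(n^{-1/2})$.

We now restore the rows with a large entry and the event in (\ref{good}), using $|U_{m-1}-U|\le3$ and $U\le m$. This yields
\[
\E U_{m-1}\le\Big(1-\frac3{2m}\Big)\E U_m+\delta_n,\qquad m\ge m_2,
\]
where $\delta_n=o(n^{-1/2})$ does not depend on $m$. Since $U_N=0$, downward induction gives $\E U_m\le2\delta_n\min(m,N-m)$ for $m\ge m_2$. For $m<m_2$, (\ref{apri}) gives $\E U_m\lesssim n^{-3/4}$. As $u_i=\frac n{n-2}U_{N-p_i}$, the lemma is proved. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem3}.}
Choose $K>1$ and $c_0>0$ such that $K/(K+1)\ge\max_ip_i/n+2c_0$ for large $n$. Put $c=1/(2K)$. Say that a row $\xi\in\mathbb R^n$ \emph{marks} the index $a$ if
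\[
|\xi_a|>x\qquad\text{and}\qquad\sum_{b\ne a}\xi_b^2\le x^2/K .
\]
By Markov's inequality for $\sum_{b\ne a}\min(\xi_b^2,x^2)$, the second event has probability at least $1/2$. So each row marks one uniformly distributed index with a probability $\beta\in[g/2,g]$, and marks none otherwise. Note that $g\le c<1$.

Each row of block $i$ lies in the range of the projection $P_i+\one\one'/n$. If it marks $a$, then $(P_i)_{aa}+1/n\ge\xi_a^2/\|\xi\|^2\ge K/(K+1)$. Thus $d_{ia}\ge c_0$ for large $n$. If $Y_i$ is the number of distinct indices marked in block $i$, it follows that $u_i\ge c_0^2Y_i$.

Before conditioning, $\E Y_i=n(1-(1-\beta/n)^{p_i})\asymp gp_i$. Two different indices are marked with negative correlation, because $1-2\beta/n\le(1-\beta/n)^2$. Hence $\Var Y_i\le\E Y_i$. The bound (\ref{odl}) holds for any nondegenerate law, so each block is singular with exponentially small probability. Since $g\ge n^{-O(1)}$, we still have $\E Y_i\asymp gp_i$ and $\Var Y_i\lesssim\E Y_i$ after conditioning.

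Let $Y=\sum_{i<j}Y_iY_j$. By independence, $\E Y\asymp g^2e_n$ and
\[
\Var Y=\sum_i\Var Y_i\Big(\sum_{j\ne i}\E Y_j\Big)^2+\sum_{i<j}\Var Y_i\Var Y_j\lesssim(1+gp)\,\E Y=o\big((\E Y)^2\big).
\]
So $Y\ge\E Y/2$ with probability tending to one. Since $\hat\sigma_1^2\ge c_0^4Y/n$, the proof is complete. \qed

\end{document}
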